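\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\cM}{\mathcal M}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}
\begin{document}
\title{\bf Classification of the phase diagrams of AdS Gauss-Bonnet massive black holes with a string cloud in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van der Waals-like behavior has been found for five-dimensional AdS Gauss-Bonnet massive black holes surrounded by a string cloud \cite{RSGF}. We determine all phase diagrams of these black holes in every dimension $d\ge5$, assuming that $k\lambda_{gb}\ge0$ and that the cloud dominates the mass function at small radius. We prove that the coexistence lines form an ordered forest whose leaves are critical points, that there are at most $\lfloor (d-3)/2\rfloor$ leaves, and that every such forest occurs. Hence there are exactly $2,4,10,32,\dots$ types of phase diagram in $d=5,7,9,11,\dots$. In particular, $N$ black hole phases can coexist if and only if $d\ge 2N+1$, so quadruple points exist in massive gravity and first appear in nine dimensions. The possible critical exponents are $\beta=1/(2j)$, $\gamma=1$, $\delta=2j+1$ with $1\le j\le\lfloor(d-3)/2\rfloor$. In five dimensions we obtain in closed form the coexistence line and the cloud parameter at which it disappears. This threshold exists only for $c_0c_1<0$ and is independent of the Gauss-Bonnet coupling. We also show that Joule-Thomson inversion does take place.
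\end{abstract}

\section{Introduction}\label{intro}

The work of Bekenstein and Hawking gave black holes an entropy and a temperature \cite{Bek,Haw}, and it was soon found that in anti-de Sitter (AdS) space they undergo phase transitions \cite{HP}. The analogy with ordinary matter is closest in the extended phase space, where
\begin{equation}
P=-\frac{\Lambda}{8\pi}
\end{equation}
is a pressure and the mass is an enthalpy \cite{KRT}. A charged black hole then has a first-order line which ends at a critical point, like a van der Waals fluid \cite{KM}.

Three modifications of the Einstein equations are often used to enrich this picture. The Gauss-Bonnet (GB) term is quadratic in the curvature but keeps the field equations of second order \cite{BD,Cai}. The dRGT potentials give a mass to the graviton \cite{dRGT}, and with a degenerate reference metric they admit simple AdS black holes \cite{Vegh,CHPZ}. Letelier's cloud of strings \cite{Let} is a source for which the GB equations remain solvable \cite{HR}. Massive gravity has been combined with higher curvature terms in \cite{HPE,HD}.

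Ranjbari, Sadeghi, Ghanaatian and Forozani \cite{RSGF} put the three ingredients together in five dimensions. They computed the critical point and examined the transition through diagrams at selected couplings. They reported van der Waals behavior with the usual exponents, its disappearance for a large cloud parameter, and the absence of Joule-Thomson inversion.

More complicated phase diagrams are known from examples. For Einstein massive gravity, Dehghani, Hendi and Mann \cite{DHM} showed that there are at most $d-4$ critical points and found triple points for $d\ge7$. They left the existence of quadruple points open. Points with four or more phases were later constructed in other theories, namely nonlinear electrodynamics \cite{TWM,BBMQ}, multiply rotating black holes \cite{WMrot} and Lovelock gravity \cite{WMlov}. Wu and Mann \cite{WMrot} also observed that their coexistence lines merge into one as the pressure is lowered, either at a single point or in several steps. Finding necessary and sufficient conditions for a multicritical point was posed as a problem in \cite{TWM}. The existing topological classifications \cite{WL,ZWZZ,HaP} count defects or extrema of the temperature, and do not describe how the first-order lines are connected.

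In this paper we take the model of \cite{RSGF} in arbitrary dimension and find the complete list of its phase diagrams in the cloud-dominated regime. That is, we prove that no diagram outside the list is possible and that every diagram on it occurs. We know of no earlier classification of this kind for black holes with multicritical points.

In section 2 we give the solution. In section 3 we bound the numbers of critical points and phases, construct $N$-tuple points, solve the five-dimensional case, and treat the Joule-Thomson expansion and the critical exponents. In section 4 we pass from the heat capacity to global stability and prove the classification, which is Result 5. Section 5 contains our conclusions.

\section{Black holes in $d$-dimensional GB-massive gravity with a cloud of strings}\label{sec2}

Let $d=n+2\ge5$. The action is
\begin{equation}
I=\frac1{16\pi}\int d^dx\sqrt{-g}\Big[R-2\Lambda+\lambda_{gb}\mathcal L_{gb}+m^2\sum_{i=1}^{n}c_i\,\mathcal U_i\Big]+I_{\rm cloud},
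\end{equation}
where $\mathcal L_{gb}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and $I_{\rm cloud}$ is the Nambu-Goto action of a uniform distribution of radial strings. The potential $\mathcal U_i$ is $i!$ times the $i$th elementary symmetric polynomial in the eigenvalues of $\sqrt{g^{\mu\alpha}f_{\alpha\nu}}$. We take
\begin{equation}
ds^2=-\mathcal N^2f\,dt^2+\frac{dr^2}{f}+r^2h_{ij}dx^idx^j,\qquad f_{\mu\nu}={\rm diag}(0,0,c_0^2h_{ij}),
\end{equation}
where $h_{ij}$ has constant curvature $k=0,\pm1$ and volume $\omega$. Then $\mathcal U_i=\frac{n!}{(n-i)!}(c_0/r)^i$. We use the abbreviations
\begin{equation}
\begin{gathered}
p=\frac{16\pi P}{n(n+1)},\qquad \mu_i=\frac{(n-1)!}{(n+1-i)!}\,m^2c_0^ic_i,\\
\lt=(n-1)(n-2)\lambda_{gb},\qquad w=2k\lt .
\end{gathered}
\end{equation}
With $\psi=(k-f)/r^2$, the reduced Lagrangian is proportional to
\begin{equation}
\mathcal N\,\frac{d}{dr}\Big[r^{n+1}(p+\psi+\lt\psi^2)+\sum_{i=1}^n\mu_ir^{n+1-i}-\frac{2a}{n}r\Big],
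\end{equation}
where $a\ge0$ is the string cloud parameter. Varying $f$ allows us to set $\mathcal N=1$, and varying $\mathcal N$ shows that the bracket is a constant $m_0$. Define
\begin{equation}\label{u}
\begin{gathered}
\cM(r)=u(r)+p\,v(r),\qquad v(r)=r^{n+1},\\
u(r)=kr^{n-1}+\lt k^2r^{n-3}+\sum_{i=1}^n\mu_ir^{n+1-i}-\frac{2a}{n}r .
\end{gathered}
\end{equation}
The branch with an Einstein limit is
\begin{equation}\label{f}
f=\frac{r^2}{2\lt}\Big[1+\frac w{r^2}-\sqrt\Delta\Big],\qquad
\Delta=\Big(1+\frac w{r^2}\Big)^2-4\lt\,\frac{\cM(r)-m_0}{r^{n+1}} .
\end{equation}
For $\lt\to0$ and $a=0$ this is the solution of \cite{DHM}. For $n=3$ it is the metric of \cite{RSGF}, where $c_1$ and $c_3$ enter with different numerical factors. Formulas are translated to the notation of that paper by
\begin{equation}\label{dict}
\mu_1=\tfrac12m^2c_0c_1,\quad \mu_2=m^2c_0^2c_2,\quad \mu_3=m^2c_0^3c_3,\quad w=4k\lambda_{gb}.
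\end{equation}

Throughout the paper $p>0$ and $w\ge0$. This includes spherical horizons with positive GB coupling, all planar horizons, and all three topologies in Einstein massive gravity. A horizon $r_0$ satisfies $\cM(r_0)=m_0$. By (\ref{f}), it is the outermost horizon and has a regular exterior if
\begin{equation}\label{reg}
\cM(r)>m_0\quad\text{and}\quad\Delta(r)>0\qquad\text{for all }r>r_0 .
\end{equation}

Two properties of (\ref{u}) will be used. First, for given $k$, $\lt$ and $a$, the massive couplings can make $u$ any polynomial of degree at most $n$, up to an irrelevant constant. Second,
\begin{equation}\label{a0}
u'(0)<0\quad\Longleftrightarrow\quad a>a_0\equiv\frac n2\big(\mu_n+\lt k^2\delta_{n,4}\big).
\end{equation}
We call this the cloud-dominated regime. If $d\ge7$ and only the customary four potentials are kept, then $a_0=0$ and every cloud is in this regime.

\section{Thermodynamics and critical behavior in the extended phase space}\label{sec3}

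Let
\begin{equation}
s(r)=\frac{r^n}{n}+\frac{w\,r^{n-2}}{n-2},\qquad s'(r)=r^{n-3}(r^2+w).
\end{equation}
Equation (\ref{f}) gives $f'(r_0)=\cM'(r_0)/s'(r_0)$. The mass, temperature, entropy and volume are
\begin{equation}
M=\frac{n\omega}{16\pi}\cM,\qquad \tau\equiv4\pi T=\frac{\cM'}{s'},\qquad S=\frac{n\omega}{4}s,\qquad V=\frac{\omega\,v}{n+1},
\end{equation}
all evaluated at $r_0$. At fixed couplings they obey $dM=TdS+VdP$. From now on we write $r$ for the horizon radius when no confusion can arise. The equation of state is
\begin{equation}\label{eos}
\tau(r,p)=y(r)+p\,x(r),\qquad y=\frac{u'}{s'},\qquad x=\frac{v'}{s'}=\frac{(n+1)r^3}{r^2+w}.
\end{equation}
Since $w\ge0$ we have $x'>0$, so the volume is a strictly convex function of the entropy.

We use the off-shell free energy \cite{York}
\begin{equation}
\Phi(r)=\frac{16\pi}{n\omega}(M-TS)=u(r)+p\,v(r)-\tau\,s(r),
\end{equation}
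in which $p$ and $\tau$ are independent of $r$. Its stationary points are the solutions of (\ref{eos}), and its value there is proportional to the Gibbs free energy. The stable phases are its global minima at positive $r$, and several phases coexist when there are several such minima. If $r_0$ is a global minimum and $\tau>0$, then
\begin{equation}
\cM(r)-\cM(r_0)\ge\tau\,[s(r)-s(r_0)]>0\qquad(r>r_0).
\end{equation}
Thus a stable phase always satisfies the first condition in (\ref{reg}). For $\lt\le0$ the second condition follows from the first. For $\lt>0$ we verify it for our constructions at the end of section 4.

We first count the critical points. Define the spinodal pressure
\begin{equation}\label{ps}
p_s(r)=-\frac{y'}{x'},\qquad\text{so that}\qquad \partial_r\tau(r,p)=x'\,(p-p_s).
\end{equation}
Along an isotherm $x\,\partial_rp=-x'(p-p_s)$. Hence the conditions $\partial_rp=\partial_r^2p=0$ are equivalent to $p=p_s$ and $p_s'=0$. The critical state is locally stable, meaning that it is a local minimum of $\Phi$, exactly when $\tau(r,p_c)$ increases through $r_c$. This says that $r_c$ is a local maximum of $p_s$.

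Put $\theta=r\,d/dr$ and $g=r^{3-n}u'$. Then $y=g/(r^2+w)$, and differentiation gives
\begin{equation}\label{psexp}
p_s=\frac{2r^2g-(r^2+w)\theta g}{(n+1)r^3(r^2+3w)},\qquad
p_s'=-\frac{(r^2+w)\,Z}{(n+1)r^2(r^2+3w)^2},
\end{equation}
where
\begin{equation}
Z=(\theta-2)(\theta-3)g+\frac{3w}{r^2}\,\theta(\theta-3)g .
\end{equation}
Descartes' rule of signs, used for Lovelock black holes in \cite{FKMS,HD}, states that the number of positive zeros of a sum of powers, counted with multiplicity, is at most the number of sign changes of its coefficients. The GB term adds powers to $Z$, so we do not apply the rule to $Z$ itself. The operator identity $\theta\,r^{-2}=r^{-2}(\theta-2)$ gives the factorization
\begin{equation}\label{key}
\theta Z=\Big(1+\frac{3w}{r^2}\Big)\,\theta(\theta-2)(\theta-3)g .
\end{equation}

Let $E\subseteq\{0,\dots,n\}$, with $|E|\ge4$, contain $0$, $n-3$, $n-1$, $n$ and all exponents occurring in $u'$. The operator $\theta(\theta-2)(\theta-3)$ removes the terms of $g$ that come from the exponents $n-3$, $n-1$ and $n$. At most $|E|-3$ powers remain, so $\theta Z$ has at most $|E|-4$ positive zeros. By Rolle's theorem $Z$ has at most $|E|-3$, again with multiplicity. In the exceptional case $\theta Z\equiv0$, either $Z$ has no zeros or $p_s$ is constant. A constant $p_s$ equals $p_s(\infty)=0$, and then there is neither a critical point nor a transition. Two maxima are always separated by a minimum, so
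\begin{equation}\label{maxima}
\#\{\text{positive local maxima of }p_s\}\le\lfloor |E|/2\rfloor-1 .
\end{equation}
The choice $E=\{0,\dots,n\}$ is always allowed, and it gives the following.

\result{1}{There are at most $d-4$ critical points, counted with multiplicity. At most $J_d\equiv\lfloor(d-3)/2\rfloor$ of them are locally stable.}

The first bound was known for $\lambda_{gb}=0$ \cite{DHM}. Equation (\ref{key}) shows that the GB term cannot raise it.

Next we count phases. The polynomial $\Phi'$ has degree $n$, so $\Phi$ has at most $\lfloor(n+1)/2\rfloor=J_d+1$ local minima. To attain this number, fix $1\le J\le J_d$ and a set $E\subseteq\{0,\dots,n\}$ with $2J+2$ elements which contains $0,n-3,n-1,n$. Consider the $2J+3$ monomials
\begin{equation}\label{mon}
1,\qquad r^{e+1}\quad(e\in E).
\end{equation}
Prescribe positive zeros of even multiplicities adding up to $2J+2$. These are $2J+2$ linear conditions, so some nonzero combination $\Phi_*$ of (\ref{mon}) satisfies them. By Descartes' rule, $\Phi_*$ has exactly these positive zeros and multiplicities, and its coefficients are nonzero and alternate in sign. Choose its leading coefficient $p_*$ positive. Then $\Phi_*\ge0$ on $[0,\infty)$, $\Phi_*(0)>0$ and $\Phi_*'(0)<0$. For any $\tau_*$ we can choose the couplings so that, up to a constant,
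\begin{equation}\label{ustar}
u=\Phi_*-p_*v+\tau_*s .
\end{equation}
The stable phases at $(p_*,\tau_*)$ are then precisely the prescribed zeros. Taking $J+1$ double zeros and $\tau_*>0$, we conclude:

\result{2}{For $N\ge2$, there are couplings for which $N$ black hole phases coexist if and only if $d\ge2N+1$.}

The case $\lambda_{gb}=a=0$ is included, which answers the question on quadruple points in \cite{DHM}. For an example with a cloud, take $d=9$, $k=1$, $\mu_1=\mu_2=\mu_7=0$ and
\begin{equation}
\begin{gathered}
\mu_3=\frac{28\lt-400}{85},\qquad \mu_4=\frac{2273}{170}-\lt,\\
\mu_5=-\frac{398}{17},\qquad \mu_6=\frac{418}{17},\qquad a=\frac{840}{17}.
\end{gathered}
\end{equation}
At $p=1/170$ and $\tau=14/17$ one finds
\begin{equation}
170\,\Phi=\Pi^2-576,\qquad \Pi=(r-1)(r-2)(r-3)(r-4),
\end{equation}
so the black holes with radii $1,2,3,4$ coexist. For $r\ge1$ we have $|\Pi|\le r^4$. If $0<\lt\le1/2$, this gives $\cM(r)-m_0\le\frac{49}{170}r^8$ outside each horizon, and therefore $\Delta>0$.

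In five dimensions $\Phi$ is a quartic, and the transition can be found exactly for every $a$. Set
\begin{equation}
K=k+\mu_2,\qquad q=\tfrac23a-\mu_3+3\mu_1w,\qquad\sigma=\tau-3\mu_1,
\end{equation}
so that $\Phi'=4pr^3-\sigma r^2+2Kr-(q+w\sigma)$. Black holes of radii $\rho\pm\xi$, with $0<\xi<\rho$, coexist if and only if $\Phi=p[(r-\rho)^2-\xi^2]^2+{\rm const}$. Comparing coefficients gives
\begin{equation}\label{match}
\sigma=12p\rho,\qquad K=2p(3\rho^2-\xi^2),\qquad q+w\sigma=4p\rho(\rho^2-\xi^2).
\end{equation}
It is therefore necessary that $K>0$, and that $q>0$ if $w=0$. Assume this. The solution of (\ref{match}) is
\begin{equation}\label{line}
\begin{gathered}
p=\frac{2K\rho-q}{4\rho(2\rho^2+3w)},\qquad \sigma=\frac{3(2K\rho-q)}{2\rho^2+3w},\\
\xi^2=\frac{\rho\,Q(\rho)}{2K\rho-q},\qquad \rho^2-\xi^2=\frac{2\rho\,(q\rho+3Kw)}{2K\rho-q},
\end{gathered}
\end{equation}
with $Q(\rho)=2K\rho^2-3q\rho-6Kw$. Eliminating $\rho$, the coexistence line lies on the cubic
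\begin{equation}
216\,p^2(q+w\sigma)-36Kp\,\sigma+\sigma^3=0 .
\end{equation}
For $m=a=0$ this becomes the known GB curve $2(T/T_c)^2=(P/P_c)(3-P/P_c)$ \cite{ML,CF}. The critical point is at $\xi=0$, that is, at the unique positive root of $Q$:
\begin{equation}
r_c=\frac{3q+\sqrt{9q^2+48K^2w}}{4K},\qquad p_c=\frac{K}{6r_c^2},\qquad\tau_c=3\mu_1+\frac{2K}{r_c}.
\end{equation}

Since $\rho>r_c$ implies $2K\rho>q$, the conditions $p>0$ and $0<\xi<\rho$ are equivalent to $\rho>r_c$ and $q\rho+3Kw>0$. They define a nonempty interval starting at $r_c$, on which
\begin{equation}
\frac{d\tau}{d\rho}=-\frac{6\,[Q(\rho)+q\rho+3Kw]}{(2\rho^2+3w)^2}<0 .
\end{equation}
So the line is a single arc, and it reaches positive temperatures exactly when $\tau_c>0$. This is automatic for $\mu_1\ge0$. For $\mu_1<0$ it means $Q(r_1)>0$, where $r_1=2K/(3|\mu_1|)$. In this inequality $w$ cancels:
\begin{equation}\label{ac}
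Q(r_1)=2r_1(a_c-a),\qquad a_c=\frac32\mu_3+\frac{2(k+\mu_2)^2}{3|\mu_1|}.
\end{equation}

\result{3}{In five dimensions, two black hole phases coexist at some $P,T>0$ if and only if (i) $k+\mu_2>0$, (ii) $w>0$ or $a>a_0$, and (iii) $\mu_1\ge0$ or $a<a_c$. The coexistence line is (\ref{line}).}

The threshold in \cite{RSGF} is defined implicitly, by a discriminant at a fixed $\Lambda$. The threshold (\ref{ac}) refers to the whole $P-T$ plane and does not depend on $\lambda_{gb}$. For $k=c_0=1$, $c_1=-2$, $c_2=4$, $c_3=-4$ and $m=2.1$, equation (\ref{dict}) gives $a_c\simeq26.06$. This agrees with Figure 7 of that paper, where the transition is reported at $a=6$ and not at $a=60$. For $c_0c_1\ge0$, however, increasing $a$ never removes the transition.

We turn to the Joule-Thomson expansion \cite{OA}, which was studied for neutral black holes of Einstein massive gravity in \cite{Lan}. At constant mass $\tau s'dr+v\,dp=0$, so in any dimension
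\begin{equation}
\Big(\frac{\partial\tau}{\partial p}\Big)_M=x-\frac{v\,\partial_r\tau}{\tau s'}=-\frac{v^2}{\tau s'}\,\partial_r\Big(\frac\tau v\Big).
\end{equation}
If $a>a_0$, then $\tau(r,p)$ is negative at small $r$ and has a largest zero $r_e$. The rational function $\tau/v$ is positive on $(r_e,\infty)$ and vanishes at both ends. Hence every isobar contains a heating region, a cooling region and an inversion point. In five dimensions the inversion condition $r\,\partial_r\tau=4\tau$ reads
\begin{equation}
\tau=\frac{2a-3\mu_3-4Kr-3\mu_1r^2}{3r^2+w}.
\end{equation}
The couplings in Figure 12 of \cite{RSGF} have $\mu_1<0<K$. At large $r$ the inversion curve then has $\tau\simeq|\mu_1|$, $p\simeq|\mu_1|/r$ and $m_0\simeq Kr^2/6$, which are all positive. Inversion therefore occurs for those couplings, although it was not seen on the isenthalps plotted there.

Finally we compute the critical exponents. Near a locally stable critical point,
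\begin{equation}
p_s=p_c-B(r-r_c)^{2j}+\dots,\qquad B>0 .
\end{equation}
Result 1 gives $2j-1\le d-4$, that is, $j\le J_d$. Put $p=p_c-\epsilon^{2j}$ and $r=r_c+\epsilon\zeta$. Integrating (\ref{ps}),
\begin{equation}
\begin{gathered}
\tau(r,p)-\tau(r_c,p)=x'(r_c)\,\epsilon^{2j+1}[\phi(\zeta)+O(\epsilon)],\\
\phi(\zeta)=\frac{B\zeta^{2j+1}}{2j+1}-\zeta .
\end{gathered}
\end{equation}
Write the transition temperature as $\tau(r_c,p)+x'(r_c)\epsilon^{2j+1}h$. Up to smooth terms of order $\epsilon$, equality of the temperatures and free energies of the small and large black holes requires
\begin{equation}
\phi(\zeta_s)=\phi(\zeta_l)=h,\qquad\int_{\zeta_s}^{\zeta_l}(\phi-h)\,d\zeta=0 .
\end{equation}
The solution is $h=0$ and $\zeta_l=-\zeta_s=[(2j+1)/B]^{1/(2j)}$. The Jacobian with respect to $(\zeta_s,\zeta_l,h)$ is $-(2j)^2(\zeta_l-\zeta_s)\neq0$, so the solution persists for small $\epsilon$.

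On this line $\tau_c-\tau\simeq x(r_c)\epsilon^{2j}$ and the jump in volume is proportional to $\epsilon$, so $\beta=1/(2j)$. The inverse compressibility of each phase is proportional to $p-p_s\simeq2j\epsilon^{2j}$, so $\gamma=1$. On the critical isotherm $p-p_c=-[\tau(r,p_c)-\tau_c]/x\propto(r-r_c)^{2j+1}$, so $\delta=2j+1$. As usual $C_V=0$ for a single black hole. Every $j\le J_d$ is realized by a globally stable state: take $J=j$ in (\ref{ustar}) and give $\Phi_*$ one zero of multiplicity $2j+2$.

\result{4}{The exponents that occur at locally stable critical points are exactly $(\beta,\gamma,\delta)=\big(\frac1{2j},1,2j+1\big)$ with $1\le j\le J_d$.}

These are the exponents of Landau multicritical points \cite{Gri}. The van der Waals values found in \cite{RSGF} are thus forced in $d=5,6$ and in no higher dimension. The points with $j\ge2$ differ from the isolated critical points of Lovelock gravity \cite{DKKM}, which have $\beta=1$ and lie at a thermodynamic singularity.

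\section{Heat capacity vs global stability: the phase diagrams}\label{sec4}

By (\ref{ps}), the heat capacity is
\begin{equation}
C_P=T\Big(\frac{\partial S}{\partial T}\Big)_P=\frac{n\omega}{4}\,\frac{\tau\,s'}{x'\,(p-p_s)} .
\end{equation}
At positive temperature it is positive for $p>p_s(r)$. For $n=3$, $p_s$ is the function whose maxima are used in \cite{RSGF}, following \cite{HPE2}, to locate critical points. The phase diagram depends on global stability, so we now construct the global counterpart of $p_s$. We assume $a>a_0$ and $d\ge6$, and for the moment we allow every real $\tau$.

Since $\Phi'(0)=u'(0)<0$, the global minima of $\Phi$ on $[0,\infty)$ form a finite nonempty set $A(p,\tau)\subset(0,\infty)$. Let $\tau_1<\tau_2$ and $r_i\in A(p,\tau_i)$. Adding the two minimality inequalities gives $(\tau_2-\tau_1)[s(r_2)-s(r_1)]\ge0$. A radius determines its temperature through (\ref{eos}), so $r_1<r_2$. Thus the stable radii increase with $\tau$. They tend to $0$ and $\infty$ as $\tau\to-\infty$ and $\tau\to\infty$, because (\ref{eos}) is bounded on compact intervals.

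We call the open interval between two consecutive elements of $A(p,\tau)$ a \emph{gap}. By monotonicity, no radius in a gap is stable at pressure $p$ for any temperature. Conversely, a radius $r$ that is never stable at pressure $p$ lies in a gap. Indeed, limits of global minima are global minima, so at $\tau=\sup\{\tau':A(p,\tau')\subset(0,r)\}$ there are stable radii on both sides of $r$.

At the ends of a gap $p_s\le p$. The nonconstant function $\tau(r,p)$ takes the same value at both ends, so it decreases somewhere between them, and there $p_s>p$. Therefore
\begin{equation}\label{gapmax}
\text{every gap contains a local maximum of $p_s$ with $p_s>p$.}
\end{equation}
In particular, there are finitely many gaps at each pressure.

For $F=u$ or $F=v$ define
\begin{equation}
D_F(z,r)=F(z)-F(r)-\frac{F'(r)}{s'(r)}[s(z)-s(r)] .
\end{equation}
At the temperature $\tau(r,p)$ we have $\Phi(z)-\Phi(r)=D_u+pD_v$. Both terms are polynomials in $z$ divisible by $(z-r)^2$. Moreover
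\begin{equation}
D_v=\int_r^z[x(\zeta)-x(r)]\,s'(\zeta)\,d\zeta ,
\end{equation}
so $D_v/(z-r)^2>0$ for all $z\ge0$. Hence $-D_u/D_v$ is jointly continuous for $z\in[0,\infty]$ and $r>0$. It equals $p_s(r)$ at $z=r$ and vanishes at $z=\infty$. It follows that the binodal pressure
\begin{equation}
p_b(r)=\max_{0\le z\le\infty}\Big[-\frac{D_u(z,r)}{D_v(z,r)}\Big]\ \ge\ \max\{p_s(r),0\}
\end{equation}
is continuous. The radius $r$ is globally stable exactly when $p\ge p_b(r)$. So the gaps at pressure $p$ are the connected components of $\{r:p_b(r)>p\}$.

If $p_b(r)=p>0$, then either $p_s(r)=p$, or there is a second global minimum and $r$ is the end of a gap. Each alternative holds for only finitely many $r$. Thus the positive level sets of $p_b$ are finite, and its positive local maxima are strict.

Let $r_c$ be such a maximum. As $p$ increases to $p_b(r_c)$, the gap around $r_c$ shrinks to that point. There are only finitely many maxima of $p_s$, so (\ref{gapmax}) forces $r_c$ to be one of them, with $p_s(r_c)=p_b(r_c)$. Every positive maximum of $p_b$ is therefore a globally stable critical point, and their number $N_c$ obeys the bound (\ref{maxima}). Since there is a maximum between any two minima, $p_b$ consists of finitely many strictly monotone pieces where it is positive.

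Now lower $p$ and follow the components of $\{p_b>p\}$. A component is born at each maximum of $p_b$. It widens continuously and never disappears, and components merge at the minima of $p_b$. Each component $(b,c)$ traces a continuous coexistence line $\tau=\tau(b,p)$. At a given pressure, the components are ordered in temperature as they are in radius. Two of them have the same temperature exactly when they are linked by a chain of components with common endpoints, that is, when they merge. Hence the lines never cross. They meet only at $N$-tuple points with $N\ge3$, where $N-1$ lines arrive from higher pressure and one line leaves toward lower pressure.

The coexistence set is thus an \emph{ordered forest}. By this we mean a possibly empty sequence of trees, each with one root edge, in which every vertex has at least two upward edges, ordered from left to right. The order is that of the radii, and the leaves are critical points. Counting the lines at low pressure gives
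\begin{equation}\label{euler}
N_c=N_{\rm trees}+\sum_{\rm vertices}(N-2).
\end{equation}
This is an analogue of Bose's formula for the circles inscribed in an oval \cite{Bose}.

We must still restrict to $\tau>0$. Suppose that a gap at $(p',\tau')$ lies inside the gap $(b,c)$ at $(p,\tau)$, with $p'>p$. The radius $b$ is still stable at pressure $p'$, where its temperature is $\tau+(p'-p)x(b)$. Monotonicity gives $\tau'\ge\tau+(p'-p)x(b)>\tau$. So the temperature increases along every upward path, and the part of the forest with $\tau>0$ is again an ordered forest. It has at most $J_d$ leaves, and its root edges run to the boundary of the quadrant $P,T>0$.

The same holds in $d=5$ by Result 3. There the smaller radius in (\ref{line}) cannot reach zero at $\tau>0$, because $\Phi'(0)=u'(0)-w\tau<0$. The diagram is empty or is a single line from the boundary to a critical point, and both cases occur.

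We now prove the converse for $d\ge6$. The empty forest is given by $u=-r$, for which $p_s<0$. Let $\mathcal T$ be an ordered tree with $J$ leaves, $1\le J\le J_d$. Take $\Phi_*$ as in section 3, with $|E|=2J+2$ and double zeros $R_0<\dots<R_J$. For $J=1$, the choice (\ref{ustar}) produces a coexistence point and (\ref{maxima}) allows only one leaf, so we are done. For $J\ge2$ we split the $(J+1)$-tuple point in a controlled way.

Label the regions between and beside the leaves of $\mathcal T$ by $0,\dots,J$ from left to right. Identify each vertex with the set $C$ of the regions that touch it. Its smallest and largest labels are those on the two sides of its downward edge. We call its other labels intermediate. Counting edges gives
\begin{equation}\label{cells}
\sum_C(|C|-2)=J-1 .
\end{equation}

Since $v$ is strictly convex in $s$, the points $X_i=(s(R_i),v(R_i))$ are the corners of a convex polygon. For each vertex other than the lowest one, draw the diagonal joining its two extreme labels. These diagonals do not cross, and they cut the polygon into cells whose sets of corners are the sets $C$. We use the known fact that such a dissection lifts to a convex piecewise linear function \cite{Lee,GKZ}. Explicitly, for each diagonal $D$ let $l_D$ be a nonzero affine function of $(s,v)$ vanishing on $D$, and put
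\begin{equation}
H=\sum_D|l_D|,\qquad\eta_i=H(X_i).
\end{equation}
On the cell $C$, $H$ equals an affine function $b_C-\hat p_Cv+\hat\tau_Cs$. It is strictly larger than this function at every corner not in $C$, because some $l_D$ has the opposite sign there. Thus
\begin{equation}\label{lin}
\eta_i+\hat p_C\,v(R_i)-\hat\tau_C\,s(R_i)\ \begin{cases}=b_C,&i\in C,\\>b_C,&i\notin C.\end{cases}
\end{equation}

For any vector $\eta$, let $\chi_\eta$ be the combination of the $J+1$ lowest monomials in (\ref{mon}) with $\chi_\eta(R_i)=\eta_i$. It exists and is unique, since by Descartes' rule no nonzero combination vanishes at all the $R_i$. Choose the couplings so that
\begin{equation}\label{ueps}
u=\Phi_*+\epsilon\chi_\eta-p_*v+\tau_*s .
\end{equation}
The exponents of $u'$ lie in $E$, and $u'(0)<0$ for small $\epsilon>0$. At $p=p_*+\epsilon\hat p$ and $\tau=\tau_*+\epsilon\hat\tau$,
\begin{equation}
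\Phi=\Phi_*+\epsilon\,(\chi_\eta+\hat p\,v-\hat\tau s).
\end{equation}
The zeros of $\Phi_*$ are nondegenerate minima, and away from them $\Phi_*$ is positive and grows like $r^{n+1}$. So for small $\epsilon$ the global minima of $\Phi$ are among $J+1$ local minima close to the $R_i$. Their values are $\epsilon G_i$, where
\begin{equation}
G_i(\eta,\hat p,\hat\tau)=\eta_i+\hat p\,v(R_i)-\hat\tau\,s(R_i)+O(\epsilon)
\end{equation}
is smooth in its arguments and in $\epsilon$ and $w$.

We want to solve
\begin{equation}\label{nonlin}
G_i(\eta,\hat p_C,\hat\tau_C)=b_C\qquad\text{for all $C$ and all $i\in C$},
\end{equation}
with $\eta$, $\hat p_C$, $\hat\tau_C$ and $b_C$ as unknowns. At $\epsilon=w=0$ the system is linear, and (\ref{lin}) is a solution. This linear system can be solved with arbitrary inhomogeneous terms. To see this, treat the vertices in turn, each after the one below it. The equations of the lowest vertex are solved by its $\eta_i$. Each later vertex shares only its two extreme labels with earlier ones. Those two equations are solved by $\hat\tau_C$ and $b_C$, as the $s(R_i)$ are distinct, and the remaining ones by the new $\eta_i$.

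The implicit function theorem now gives an exact solution of (\ref{nonlin}) for all small $\epsilon$ and $w$, and the strict inequalities in (\ref{lin}) persist. So for each $C$ there is a point of the $(p,\tau)$ plane at which exactly the phases labelled by $C$ coexist.

These points determine the whole diagram. By (\ref{cells}) they contribute $J-1$ to the sum in (\ref{euler}), while (\ref{maxima}) gives $N_c\le J$. Hence the half-plane $p>0$ contains exactly one tree, which has $J$ leaves and no further vertices. Suppose that in $\mathcal T$ the vertex $C'$ is at the top of the edge leaving $C$ between the labels $i$ and $i'$. An intermediate phase of $C'$ then has its radius inside the gap of $C$ between $i$ and $i'$. So in the actual diagram $C'$ also lies above that gap. It follows that the two trees have the same lowest vertex and the same set of vertices above each of its edges. Repeating this argument upward shows that the actual tree is $\mathcal T$.

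The number $\tau_*$ does not enter (\ref{nonlin}) and only translates the diagram in temperature. For $\tau_*>0$ and small $\epsilon$, the physical quadrant contains the tree $\mathcal T$. To obtain a forest of two or more trees, join their root edges at a new vertex $C_0$, realize the resulting tree, and set $\tau_*=-\epsilon\hat\tau_{C_0}$. The vertex $C_0$ is then at zero temperature, and the physical quadrant contains the required forest.

It remains to remove the smallness of $w$ and to check that $\Delta>0$. Fix the radii and $\epsilon$ in (\ref{ustar}) or (\ref{ueps}), and let $\lt\to0$. The coefficients of $u$ stay bounded, and $u'(0)$ stays below a negative constant. The critical radii that we have constructed stay in a compact interval, so by (\ref{psexp}) their pressures stay below some $p_1$. There is an $r_{\min}>0$, independent of $\lt$, such that $\cM'<0$ on $[0,r_{\min}]$ for all $p\le p_1$. A black hole with $\tau>0$ and $p\le p_1$ therefore has $r_0>r_{\min}$. Consequently $[\cM(r)-m_0]/r^{n+1}$ is uniformly bounded for $r\ge r_0$, and (\ref{f}) gives $\Delta>0$ when $|\lt|$ is small enough. Finally, the scaling
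\begin{equation}
(r,\ \lt,\ p,\ \tau,\ \mu_i,\ a)\to(\ell r,\ \ell^2\lt,\ \ell^{-2}p,\ \ell^{-1}\tau,\ \ell^{i-2}\mu_i,\ \ell^{n-2}a)
\end{equation}
multiplies $\Phi$ by $\ell^{n-1}$ and leaves $\Delta$ unchanged. It takes a small $\lt$ to any given value of the same sign. Any given $a$ can then be restored by shifting $\mu_n$, which does not change $u$. We have proved our main result.

\result{5}{Let $d\ge5$ and $k\lambda_{gb}\ge0$. For all couplings with $a>a_0$, the coexistence set in the quadrant $P,T>0$ is an ordered forest with at most $\lfloor(d-3)/2\rfloor$ leaves. Its leaves are critical points and its vertices are the points with three or more phases. Conversely, for any given $k$ and $\lambda_{gb}$ with $k\lambda_{gb}\ge0$, and any $a\ge0$, every such forest is the phase diagram for some massive couplings with $a_0<a$. These couplings can be chosen so that all the coexisting phases are black holes with regular exteriors.}

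Ordered trees with $J=1,2,3,4,5,\dots$ leaves are counted by the little Schr\"oder numbers $1,1,3,11,45,\dots$ \cite{Sta}. For $J\ge2$, removing the lowest vertex is a bijection from trees to forests of two or more trees. There are therefore $1,2,6,22,90,\dots$ forests with $J$ leaves. Summing over $J\le J_d$ and adding the empty forest gives Table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$d$&5, 6&7, 8&9, 10&11, 12&13, 14\\
\hline
most stable critical points&1&2&3&4&5\\
most coexisting phases&2&3&4&5&6\\
largest exponent $\delta$&3&5&7&9&11\\
types of phase diagram&2&4&10&32&122\\
\hline
\end{tabular}
\caption{Maximal numbers of stable critical points and of coexisting phases, the largest $\delta$, and the number of phase diagrams, for $k\lambda_{gb}\ge0$ and $a>a_0$. All values are attained.}\label{tab}
\end{table}

In $d=7$, for example, the four possibilities are no transition, one van der Waals line, two separate lines, and two lines that merge at a triple point. If only the four potentials of \cite{RSGF} are kept, we may take $E=\{0,n-4,\dots,n\}$ in every $d\ge7$. Then (\ref{maxima}) allows only these same four diagrams. The construction with this $E$ realizes all of them, and the negative linear term of $u$ is supplied by the string cloud.

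\section{Conclusion}

We have classified the phase diagrams of cloud-dominated AdS black holes in GB-massive gravity with $k\lambda_{gb}\ge0$. The convexity of the volume as a function of the entropy forces the coexistence lines to form a forest. The factorization (\ref{key}) limits the number of its leaves to $\lfloor(d-3)/2\rfloor$. There is no further restriction, since every such forest arises by splitting a single multicritical point. The dimension also fixes the largest number of coexisting phases and the possible critical exponents.

For the five-dimensional model of \cite{RSGF} we found the exact coexistence line and a necessary and sufficient condition for the transition. A large cloud parameter removes the transition only when $c_0c_1<0$, by driving the critical temperature to zero at the value (\ref{ac}). In the cloud-dominated regime every isobar has a Joule-Thomson inversion point.

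The classification does not cover $a\le a_0$, where the endpoint $r=0$ competes with the black holes, although Results 1--4 hold there. Nor does it cover $k\lambda_{gb}<0$, where the convexity fails. We have compared only static solutions of the form (\ref{f}), we have treated the massive couplings as free parameters, and we have not imposed positivity of the mass or dynamical stability. It would be interesting to learn which forests survive these further conditions.

\end{document}
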